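\documentclass[10pt]{amsart}
\usepackage{palatino, amssymb, amsfonts, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\f}{\mathbf f}
\newcommand{\U}{\mathbf U}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}

\numberwithin{equation}{section}

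\begin{document}

\title{A formula for the Frobenius splitting of generalized $q$-Schur algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a closed formula for the splitting of the quantum Frobenius map on generalized $q$-Schur algebras, in every finite type and at every root of unity. For $q$-Schur algebras its coefficients are inverse Kazhdan-Lusztig polynomials. We also extend the splitting, with a formula of the same kind, to the whole affine $q$-Schur algebra.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig's quantum Frobenius map $Fr$ has a multiplicative section $c$, which rescales the divided powers of the Chevalley generators. McGerty \cite{M07} proved that both maps pass to generalized $q$-Schur algebras, and to their affine counterparts. On standard bases $Fr$ simply divides the labels, but that theorem describes the splitting only on generators. For the $q$-Schur algebra with the basis $\{1_A\}$ of Beilinson, Lusztig and MacPherson, \cite{M07} finds the leading term of $c(1_A)$ and leaves two questions open. What are the other terms (\cite[\S5.3]{M07})? And is $c$ defined on the whole affine $q$-Schur algebra, in which the image of the quantum group is in general a proper subalgebra (\cite[\S6.2]{M07})?

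We answer both. If $q$ is a primitive $\ell$-th root of unity, the embedding of $S(n,r)$ in $S_q(n,\ell r)$ is
\[
1_A\longmapsto \sum_B q^{\epsilon(B)}\,Q_{K,\,K+\ell A-B}(q^{-1})\,1_B,\qquad \epsilon(B)=\sum_{i,j}\binom{j-i}{2}b_{ij},
\]
where every entry of the matrix $K$ is $\ell-1$ and the $Q$'s are inverse parabolic Kazhdan-Lusztig polynomials (Theorem \ref{schur}). Thus a single element of the dual canonical basis determines the splitting for all $r$. We prove a formula of the same shape, in terms of PBW monomials, for every generalized $q$-Schur algebra and every $\ell$ (Theorem \ref{main}). There the coefficients are matrix entries of the Steinberg module. For Kac-Moody data we obtain the formula on Weyl modules, which is enough to determine $c$ (Proposition \ref{weyl}). Finally we construct and compute the splitting on the whole affine $q$-Schur algebra, for all $n$, $r$ and $\ell$ (Theorem \ref{affine}).

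For $n=2$ the embedding was written down by Fayers and Martin \cite{FM} in characteristic $p$, and a $q$-analogue was found by Fayers \cite{F}. In general $c$ does not respect the canonical basis \cite{B}, \cite{R}, although Song \cite{S} has shown that its transpose is compatible with cluster monomials. The role of the Steinberg module is familiar in characteristic $p$. Kumar and Littelmann \cite{KL} identified the splitting defined by $c$ with the canonical Frobenius splitting, which comes from the $(p-1)$-st power of a product of minors \cite{BK}, and our Proposition \ref{trace} is a quantum form of this fact. Its proof resembles that of Donkin's description of Frobenius contraction \cite[Th\'eor\`eme 2.1]{GK}. The Frobenius form we use is of the kind studied in \cite{BGS} and \cite{LT}; see also \cite{NTY} for the related discriminants. What turns these ideas into a formula at a root of unity is that PBW monomials and their bar conjugates are orthogonal for that form (Lemma \ref{orth}).

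\section{Quantum groups and PBW monomials}

\subsection{The maps $Fr$ and $c$}
We use the conventions of \cite{L93}. Let $(I,\cdot)$ be a Cartan datum, $\f$ the associated $\mathbb N[I]$-graded algebra with generators $\theta_i$, and $\f_\A$ its divided power form over $\A=\mathbb Z[v,v^{-1}]$. Degrees are written $|x|$. A root datum $(X,Y)$ gives a quantum group $\U$, maps $x\mapsto x^\pm$ from $\f$ to $\U$, and a modified form $\Ud$. As $\f$ does not depend on the root datum, when we discuss modules we take the datum to be $X$- and $Y$-regular and to have fundamental weights.

Fix $\ell\geq1$. Let $\A_\ell$ be $\A/(\Phi_{2\ell})$; for odd $\ell$ we also allow $\A/(\Phi_\ell)$. A subscript $\ell$ denotes the base change of an integral form to $\A_\ell$. Let $l_i$ be the order of $v_i^2$ in $\A_\ell$. A star marks objects attached to the Cartan datum $i\circ j=l_il_j(i\cdot j)$ and the lattice $X^*=\{\lambda\in X:\langle\check\alpha_i,\lambda\rangle\in l_i\mathbb Z\text{ for all }i\}$. We write $\vartheta_i$ for the generators of $\f^*$ and give $\vartheta_i$ the degree $l_ii$, so that $\circ$ is the restriction of $\cdot$. In $\A_\ell$ we have $v^{|x|\cdot|y|}=\pm1$ for homogeneous $x\in\f$ and $y\in\f^*$.

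The homomorphisms $Fr\colon\f_\ell\to\f^*_\ell$ and $c\colon\f_\ell^*\to\f_\ell$ are defined by
\[
Fr(\theta_i^{(n)})=\vartheta_i^{(n/l_i)},\qquad c(\vartheta_i^{(n)})=\theta_i^{(l_in)},
\]
where a symbol with a non-integral label is zero. By work of Lusztig and Kaneda they exist for all $\ell$ in finite type, and they exist for other data under the conditions of \cite[35.1.2]{L93}; see \cite[Chapter 35]{L93} and \cite[\S3]{M10b}. Sections 2--4 apply whenever they exist. They induce homomorphisms between $\Ud_\ell$ and $\Ud_\ell^*$ \cite[\S3]{M07}, with
\begin{equation}\label{triang}
c(x^-1_\lambda y^+)=c(x)^-1_\lambda\, c(y)^+,\qquad Fr(x^-1_\lambda y^+)=Fr(x)^-1_\lambda\, Fr(y)^+ ,
\end{equation}
the last expression being zero if $\lambda\notin X^*$.

\subsection{PBW monomials}
Let $T_i$ be the symmetry $T'_{i,-1}$ of $\U$ and of its integrable modules. Fix a reduced expression $w=s_{i_1}\cdots s_{i_N}$, and put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}(i_k)\in\mathbb N[I]$. Define elements of $\f_\A$ by
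\[
(\theta_{\beta_k}^{(n)})^+=T_{w_{k-1}}(E_{i_k}^{(n)}),\qquad \theta^{(\bn)}=\theta_{\beta_1}^{(n_1)}\cdots\theta_{\beta_N}^{(n_N)}\quad(\bn\in\mathbb N^N).
\]
Let $\f(w)$ be the span of the $\theta^{(\bn)}$, and let $\f^w$ be the subalgebra $\{y\in\f: y^+\in T_w(\U^+)\}$, with augmentation ideal $\f^w_+$. We need the following facts.
\begin{enumerate}
\item[(a)] Multiplication $\f(w)\otimes\f^w\to\f$ is bijective \cite[Theorem 1.1]{Ki17}. Hence $\f=\f(w)\oplus\f\,\f^w_+$.
\item[(b)] For Lusztig's form these two summands are orthogonal, and $(\theta^{(\bm)},\theta^{(\bn)})=\delta_{\bm,\bn}\prod_k(\theta_{i_k}^{(n_k)},\theta_{i_k}^{(n_k)})$; see \cite[38.2.3]{L93} and \cite[Theorem 1.3]{Ki17}.
\item[(c)] For $j<k$, the element $\theta_{\beta_k}\theta_{\beta_j}-v^{\beta_j\cdot\beta_k}\theta_{\beta_j}\theta_{\beta_k}$ is a combination of PBW monomials involving only $\beta_{j+1},\dots,\beta_{k-1}$; see \cite{LS}, \cite[\S4]{Ki12}.
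\item[(d)] $\beta_k$ is not a nonnegative rational combination of the $\beta_j$ with $j>k$, nor of those with $j<k$. (Apply $w_k^{-1}$, respectively $w_{k-1}^{-1}$, and compare signs.)
\end{enumerate}

\subsection{The dual algebra}
Let $\cO$ be the graded $\A$-dual of $\f_\A$, with product dual to the twisted comultiplication $r$. The map $x\mapsto(x,\cdot)$ is an algebra isomorphism $\f\to\mathbb Q(v)\otimes\cO$. Put $(\partial_i^{(n)}f)(x)=f(\theta_i^{(n)}x)$ and $\bar f(x)=\overline{f(\bar x)}$. From $r(\theta_i^{(n)})=\sum_{a+b=n}v_i^{ab}\theta_i^{(a)}\otimes\theta_i^{(b)}$ and \cite[1.2.11]{L93} we get, for homogeneous $f$ and $g$,
\begin{equation}\label{leibniz}
\partial_i^{(n)}(fg)=\sum_{a+b=n}v_i^{-ab}v^{b\,i\cdot|f|}\,\partial_i^{(a)}f\;\partial_i^{(b)}g,\qquad \overline{fg}=v^{-|f|\cdot|g|}\,\bar g\bar f .
\end{equation}
Let $x^{[\bn]}=(\theta^{(\bn)},\cdot)/(\theta^{(\bn)},\theta^{(\bn)})$, and define $x_k^{[n]}$ from $\theta_{\beta_k}^{(n)}$ in the same way, with $x_k=x_k^{[1]}$. By (b) and the rank one case,
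\begin{equation}\label{dualpbw}
x^{[\bn]}=x_1^{[n_1]}\cdots x_N^{[n_N]},\qquad x_k^{[a]}x_k^{[b]}=v^{ab\,\beta_k\cdot\beta_k/2}x_k^{[a+b]} .
\end{equation}
Let $\cO_w\subset\cO$ be the annihilator of the left ideal $\f\,\f^w_+$. It is stable under all the $\partial_i^{(n)}$.

For $\lambda$ dominant let $\Lambda_\lambda$ be the Weyl module, with highest weight vector $\eta_\lambda$, and put $\eta_{y\lambda}=T_y\eta_\lambda$ for $y$ in the Weyl group. If $s_iy>y$, then $\eta_{s_iy\lambda}=F_i^{(n)}\eta_{y\lambda}$ with $n=\langle\check\alpha_i,y\lambda\rangle$, by \cite[5.2.2]{L93}. So $\eta_{y\lambda}$ is bar invariant and is an $\A$-basis of its weight space. It is killed by $(\f^y_+)^+$.

\begin{lemma}\label{minor}
Let $\lambda$ be dominant and $n=\langle\check\alpha_{i_k},\lambda\rangle$. For $x\in\f$ of degree $n\beta_k$ we have
\[
x^+\eta_{w_k\lambda}=x_k^{[n]}(x)\,\eta_{w_{k-1}\lambda}.
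\]
In particular $x_k^{[n]}$ is a bar invariant element of $\cO$. Moreover $\cO_w$ is a subalgebra with $\A$-basis $\{x^{[\bn]}\}$.
\end{lemma}
\begin{proof}
Apply (a) and (b) to $w_k$. Both sides vanish on $\f\,\f_+^{w_k}$, and by (d) the only PBW monomial of degree $n\beta_k$ for $w_k$ is $\theta_{\beta_k}^{(n)}$. On it the left side is $T_{w_{k-1}}(E_{i_k}^{(n)}F_{i_k}^{(n)}\eta_\lambda)=\eta_{w_{k-1}\lambda}$, as required. It follows that the $x^{[\bn]}$ lie in $\cO_w$. Every $f\in\cO_w$ equals $\sum f(\theta^{(\bn)})x^{[\bn]}$ by (a), and (c) shows that $\cO_w$ is closed under products.
\end{proof}

Put $\bl=(l_{i_1},\dots,l_{i_N})$ and $\bp=(l_{i_1}-1,\dots,l_{i_N}-1)$. Products such as $\bl\ba$ are taken coordinatewise.

\begin{definition}
Choose a weight $\rho_\ell$ with $\langle\check\alpha_i,\rho_\ell\rangle=l_i-1$ for all $i$, so that $\Lambda_{\rho_\ell}$ is the Steinberg module. The \textit{Steinberg functional} $\sigma\in\cO$ has degree $\sum p_k\beta_k$, and is defined in that degree by
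\[
x^+\eta_{w\rho_\ell}=\sigma(x)\,\eta_{\rho_\ell}.
\]
\end{definition}

We have
\begin{equation}\label{sigma}
\sigma\in\cO_w,\qquad\bar\sigma=\sigma,\qquad\sigma(\theta^{(\bp)})=1,\qquad\partial_i^{(n)}\sigma=0\ \text{ for }n\geq l_i .
\end{equation}
The first two properties come from those of the extremal vectors. The third is Lemma \ref{minor} applied $N$ times. The last holds because $\rho_\ell-n\alpha_i$ is not a weight of $\Lambda_{\rho_\ell}$.

\section{The contracting homomorphism and the Steinberg module}

\subsection{A Frobenius form}
In this section we work over $\A_\ell$; bar conjugates are taken before specializing. Let $Fr^\vee\colon\cO^*_\ell\to\cO_\ell$ be the transpose of $Fr$, which is injective, and put $Z=Fr^\vee(\cO^*_{w,\ell})$. The next lemma is well known for good odd $\ell$. We prove it in order to cover all $\ell$ and to fix signs.

\begin{lemma}\label{centre}
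The map $Fr^\vee$ is an algebra homomorphism, and:
\begin{enumerate}
\item $zf=v^{|z|\cdot|f|}fz$ for homogeneous $z\in Z$ and $f\in\cO_\ell$, the scalar being $\pm1$;
\item $\partial_i^{(n)}$ preserves $Z$, and is zero on $Z$ unless $l_i$ divides $n$;
\item $Fr^\vee(x^{*[\ba]})=x^{[\bl\ba]}$ for all $\ba\in\mathbb N^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The homomorphisms $(Fr\otimes Fr)r$ and $r^*Fr$ agree on the $\theta_i^{(n)}$, so $Fr^\vee$ is multiplicative. The flip $x\otimes y\mapsto v^{|x|\cdot|y|}y\otimes x$ is an isomorphism of twisted tensor products $\f_\ell\otimes\f_\ell^*\to\f^*_\ell\otimes\f_\ell$, because the scalars involved are signs. Checking on the $\theta_i^{(n)}$ again, it carries $(1\otimes Fr)r$ to $(Fr\otimes1)r$. This gives (1), and (2) holds because $Fr$ is a homomorphism.

Let $\lambda\in X^*$ be dominant. The universal property of Weyl modules \cite[31.3]{L93} gives a map from $\Lambda_{\lambda,\ell}$ to the pullback of $\Lambda^*_{\lambda,\ell}$ by $Fr$, with $\eta_\lambda\mapsto\eta_\lambda^*$. It takes each $\eta_{y\lambda}$ to $\eta^*_{y\lambda}$. Lemma \ref{minor} now shows that $Fr^\vee(x_k^{*[a]})=x_k^{[l_{i_k}a]}$, and (3) follows from (\ref{dualpbw}).
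\end{proof}

For $\bm,\bn\in\mathbb Z^N$ set
\[
h(\bm,\bn)=\sum_{j<k}m_jn_k\,\beta_j\cdot\beta_k+\tfrac12\sum_km_kn_k\,\beta_k\cdot\beta_k .
\]
The lemma and (\ref{dualpbw}) give $x^{[\bl\ba]}x^{[\bb]}=v^{h(\bb,\bl\ba)}x^{[\bl\ba+\bb]}$. Call $x^{[\bb]}$ \textit{restricted} if $b_k\leq p_k$ for all $k$. The restricted monomials form a basis of $\cO_{w,\ell}$ as a left $Z$-module. Let $\Tr\colon\cO_{w,\ell}\to Z$ be the coefficient of $x^{[\bp]}$. Thus
\begin{equation}\label{Tr}
\Tr(x^{[\bl\ba+\bp]})=v^{-h(\bp,\bl\ba)}x^{[\bl\ba]},
\end{equation}
and $\Tr$ kills all the other monomials. It lowers degrees by $|\sigma|$.

\begin{lemma}\label{orth}
\begin{enumerate}
\item $\Tr$ commutes with every $\partial_i^{(n)}$.
\item $\Tr\big(x^{[\bb]}\,\overline{x^{[\bm]}}\big)=v^{h(\bm,\bb)}\,\Tr(x^{[\bb+\bm]})$ for all $\bb,\bm\in\mathbb N^N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z\in Z$ and let $g$ be a restricted monomial. For $b>0$ the degree of $\partial_i^{(b)}g$ is less than $|\sigma|$, so $\Tr(\partial_i^{(b)}g)=0$. By (\ref{leibniz}) and Lemma \ref{centre}(2), we have $\Tr\,\partial_i^{(n)}(zg)=(\partial_i^{(n)}z)\Tr(g)$. Since $\Tr(g)$ is a scalar, this proves (1).

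For (2), let $\cO_{>j}\subset\cO_{w,\ell}$ be the span of the monomials in $x_{j+1},\dots,x_N$, a subalgebra by (c). Let $\cN_j\subset\cO_{>j}$ be spanned by those $x^{[\bn]}$ for which $n_k\not\equiv-1\bmod l_{i_k}$ for some $k>j$. Then $\cN_0=\ker\Tr$, and $x_j^a\cN_j\subset\cN_{j-1}$ for $a\geq0$. For homogeneous $g\in\cO_{>j}$ put
\[
\delta(g)=gx_j-v^{|g|\cdot\beta_j}x_jg ,
\]
which lies in $\cO_{>j}$ by (c).

We claim that $\delta(g)\in\cN_j$. For $z\in Z\cap\cO_{>j}$ we have $\delta(zg)=z\delta(g)$ and $z\cN_j\subset\cN_j$, so we may assume that $g=x^{[\bb']}$ is restricted. If a monomial $x^{[\bn]}\notin\cN_j$ occurred in $\delta(g)$, then $n_k\geq p_k\geq b'_k$ for all $k>j$. Comparing degrees would give $\beta_j=\sum_{k>j}(n_k-b'_k)\beta_k$, contrary to (d). This proves the claim.

Induction on $m$ now gives, for all homogeneous $g\in\cO_{>j}$ and all $a\geq0$,
\[
x_j^a\,g\,x_j^m\equiv v^{m|g|\cdot\beta_j}x_j^{a+m}g\mod\cN_{j-1}.
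\]
Applying this for $j=N,N-1,\dots,1$ in turn, we find
\[
x_1^{[b_1]}\cdots x_N^{[b_N]}\,x_N^{[m_N]}\cdots x_1^{[m_1]}\equiv v^{h(\bm,\bb)+e}x^{[\bb+\bm]}\mod\cN_0,
\]
where $e=\sum_{j<k}m_jm_k\,\beta_j\cdot\beta_k$. Finally $\overline{x^{[\bm]}}=v^{-e}x_N^{[m_N]}\cdots x_1^{[m_1]}$ by (\ref{leibniz}) and Lemma \ref{minor}.
\end{proof}

\subsection{The transpose of $c$}

\begin{prop}\label{trace}
For $f\in\cO_{w,\ell}$ we have $Fr^\vee(f\circ c)=\Tr(f\sigma)$.
\end{prop}
\begin{proof}
Put $\phi(f)=\Tr(f\sigma)$. This map preserves degrees, and $\phi(1)=\sigma(\theta^{(\bp)})=1$. Take $f$ homogeneous. By (\ref{leibniz}) and induction on $n$, there are $\gamma_b\in\A$ such that
\[
(\partial_i^{(n)}f)\,g=\partial_i^{(n)}(fg)+\sum_{b=1}^n\gamma_b\,\partial_i^{(n-b)}\big(f\,\partial_i^{(b)}g\big)\qquad\text{for all }g.
\]
Let $g=\sigma$, let $n$ be a multiple of $l_i$, and apply $\Tr$. The terms with $b\geq l_i$ vanish by (\ref{sigma}). Those with $0<b<l_i$ vanish by Lemmas \ref{orth}(1) and \ref{centre}(2). Hence $\phi$ commutes with $\partial_i^{(n)}$ whenever $l_i$ divides $n$.

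Let $u$ be a product of elements $\vartheta_i^{(a)}$, of degree $|f|$. Evaluation at $c(u)$ in this degree is a composite of operators $\partial_i^{(l_ia)}$. Therefore $\phi(f)(c(u))=f(c(u))\phi(1)$, and so $\phi(f)\circ c=f\circ c$. Since $Fr\circ c$ is the identity, every $z\in Z$ satisfies $z=Fr^\vee(z\circ c)$. Now take $z=\phi(f)$.
\end{proof}

\begin{definition}\label{coeff}
For $\ba,\bb\in\mathbb N^N$ put $\bm=\bp+\bl\ba-\bb$, and
\[
c_{\bb,\ba}=v^{h(\bm,\bb)-h(\bp,\bl\ba)}\;\overline{\sigma(\theta^{(\bm)})}\in\A_\ell ,
\]
with $c_{\bb,\ba}=0$ if $\bm$ has a negative coordinate.
\end{definition}

\begin{prop}\label{pbw}
We have $x^{[\bb]}(c(\vartheta^{(\ba)}))=c_{\bb,\ba}$ for all $\ba,\bb\in\mathbb N^N$.
\end{prop}
\begin{proof}
By Proposition \ref{trace} and Lemma \ref{centre}(3), the left side is the coefficient of $x^{[\bl\ba]}$ in $\Tr(x^{[\bb]}\sigma)$. As $\sigma$ is bar invariant, $\sigma=\sum_\bm\overline{\sigma(\theta^{(\bm)})}\;\overline{x^{[\bm]}}$. Apply Lemma \ref{orth}(2) and (\ref{Tr}).
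\end{proof}

\section{Generalized $q$-Schur algebras}

Write $E^{(\bn)},F^{(\bn)}$ for $(\theta^{(\bn)})^\pm$, and $e^{(\bn)},f^{(\bn)}$ for $(\vartheta^{(\bn)})^\pm$.

\subsection{The maps $c_P$ and $Fr_P$}
Let $(X,Y)$ be any root datum of finite type, and let $w$ be the longest element of the Weyl group. Let $P$ be a saturated set of dominant weights, that is, one which is closed upwards and has finite complement. The generalized $q$-Schur algebra $\Ud_P$ is the quotient of $\Ud$ by the based ideal $\sum_{\lambda\in P}\Ud[\geq\lambda]$ of \cite[Chapter 29]{L93}. Put $P^*=P\cap X^*$. By \cite[\S4.2]{M07}, the maps $c$ and $Fr$ induce maps $c_P\colon{}_R\Ud^*_{P^*}\to{}_R\Ud_P$ and $Fr_P\colon{}_R\Ud_P\to{}_R\Ud^*_{P^*}$ for every $\A_\ell$-algebra $R$. The elements $F^{(\bb)}1_\lambda E^{(\bb')}$ form a basis of ${}_R\Ud$, so their images span ${}_R\Ud_P$.

\begin{theorem}\label{main}
For every root datum of finite type, every $\ell\geq1$ and every saturated $P$,
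\[
c_P\big(f^{(\ba)}1_\lambda e^{(\ba')}\big)=\sum_{\bb,\bb'}c_{\bb,\ba}\,c_{\bb',\ba'}\,F^{(\bb)}1_\lambda E^{(\bb')},
\]
with the coefficients of Definition \ref{coeff}. The map $Fr_P$ sends $F^{(\bl\ba)}1_\lambda E^{(\bl\ba')}$ to $f^{(\ba)}1_\lambda e^{(\ba')}$ for $\lambda\in X^*$, and kills the other $F^{(\bb)}1_\lambda E^{(\bb')}$. The same formulas hold for $c$ and $Fr$ on the modified quantum groups.
\end{theorem}
\begin{proof}
Here $\cO_w=\cO$, so $\{\theta^{(\bb)}\}$ and $\{x^{[\bb]}\}$ are dual bases. Proposition \ref{pbw} says that $c(\vartheta^{(\ba)})=\sum_\bb c_{\bb,\ba}\theta^{(\bb)}$, and Lemma \ref{centre}(3) computes $Fr(\theta^{(\bb)})$. Now use (\ref{triang}) and pass to the quotients.
\end{proof}

\begin{remark}
The assertion about $Fr$ goes back to Lusztig; the new one concerns $c$. The number of terms is bounded in terms of $\ell$ and the Cartan datum alone, and up to sign $c_{\bb,\ba}$ depends only on $\bb-\bl\ba$. Exactly one canonical basis element $b$ of degree $|\sigma|$ does not kill the lowest weight vector of the Steinberg module. Thus $\sigma(\theta^{(\bm)})$ is the coefficient of $b$ in $\theta^{(\bm)}$.
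\end{remark}

\subsection{Weyl modules in arbitrary type}
Now let the Cartan datum and $w$ be arbitrary, subject to the existence of $Fr$ and $c$. For dominant $\lambda\in X^*$, the sum of the weight spaces of $\Lambda_{\lambda,\ell}$ with weights in $X^*$ is an integrable $\Ud^*_\ell$-module through $c$ (see \cite{Li}). So there is a map $c_\lambda\colon\Lambda^*_{\lambda,\ell}\to\Lambda_{\lambda,\ell}$ with $u\eta^*_\lambda\mapsto c(u)\eta_\lambda$.

\begin{prop}\label{weyl}
We have $c_\lambda(e^{(\ba)}\eta^*_{w\lambda})=\sum_\bb c_{\bb,\ba}E^{(\bb)}\eta_{w\lambda}$. As $w$ and $\ba$ vary, the vectors $e^{(\ba)}\eta^*_{w\lambda}$ span $\Lambda^*_{\lambda,\ell}$.
\end{prop}
\begin{proof}
The coordinates of the map $x\mapsto x^+\eta_{w\lambda}$ lie in $\cO_w$. Hence $x^+\eta_{w\lambda}=\sum_\bb x^{[\bb]}(x)E^{(\bb)}\eta_{w\lambda}$ for all $x\in\f_\ell$. Since $c_\lambda(\eta^*_{w\lambda})=\eta_{w\lambda}$, the formula follows from Proposition \ref{pbw}.

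In the same way the $e^{(\ba)}\eta^*_{w\lambda}$ span $V_w=(\f^*_\ell)^+\eta^*_{w\lambda}$. If $s_iw<w$ then $V_w$ is stable under the $f_i^{(n)}$, and otherwise $V_w\subset V_{s_iw}$. So the $V_w$ span a submodule, and it contains $\eta^*_\lambda$.
\end{proof}

In any given degree the map $y\mapsto y^-\eta_\lambda$ is injective for $\lambda$ large. The proposition therefore determines $c$ on $\f_\ell^*$, and hence on the affine algebras of \cite[\S6]{M07}. We obtain a formula on a basis of an affine algebra only in type $A$, to which we now turn.

\section{$q$-Schur algebras}

The arguments of this section and the next are independent of the preceding ones, and do not assume that $c$ exists. Up to Proposition \ref{key} we treat the finite and affine cases together.

\subsection{Standard and canonical bases}
Let $n\geq2$. In the finite case a \textit{matrix} is an $n\times n$ integer matrix. In the affine case it is a $\mathbb Z\times\mathbb Z$ integer matrix with $a_{i+n,j+n}=a_{ij}$ and finitely many nonzero entries in each row, and a sum over all entries is taken over $1\leq i\leq n$, $j\in\mathbb Z$. Let $\Theta_r$ be the set of nonnegative matrices with sum $r$. The $q$-Schur algebra $S_q(n,r)$ of \cite{BLM}, and the affine $q$-Schur algebra $\widehat S_q(n,r)$ of \cite{L99} (there called $\mathfrak A_{r,n,n}$), are free over $\mathbb Z[q,q^{-1}]$ on the orbit functions $1_A$, $A\in\Theta_r$. We put $1_A=0$ if $A$ has a negative entry.

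Write $B\preceq A$ if $A$ and $B$ have the same row and column sums and, for all $i,j$,
\[
\sum_{s\leq i,\,t\geq j}b_{st}\leq\sum_{s\leq i,\,t\geq j}a_{st},\qquad \sum_{s\geq i,\,t\leq j}b_{st}\leq\sum_{s\geq i,\,t\leq j}a_{st}.
\]
This partial order is invariant under translation. Call a set of positions a \textit{strip} if its rows are intervals whose left and right ends both increase weakly with the row number. If $B\preceq A$ are nonnegative and $A$ is supported in a strip, then so is $B$.

Put $q=v^2$ and $[A]=v^{-d_A}1_A$, where $d_A=\sum a_{ij}a_{kl}$, summed over $1\leq i\leq n$, $i\geq k$ and $j<l$. The canonical basis element
\[
\{A\}=v^{-d_A}\sum_{B\preceq A}P_{B,A}(q)1_B\ \in\ [A]+\sum_{B\prec A}v^{-1}\mathbb Z[v^{-1}][B]
\]
is bar invariant, and the $P_{B,A}$ are parabolic Kazhdan-Lusztig polynomials. Let $(Q_{B,A})$ be the inverse of the matrix $(P_{B,A})$. Then $Q_{A,A}=1$, and $Q_{B,A}=0$ unless $B\preceq A$.

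Let $\sE_i^{(t)}$, respectively $\sF_i^{(t)}$, be the sum of the $1_B$ for which $B$ is diagonal apart from an entry $t$ at $(i,i+1)$, respectively $(i+1,i)$, and its translates. At $q=1$ we write $\mathsf e_i^{(t)}$ and $\mathsf f_i^{(t)}$. A \textit{monomial} is a product of such elements followed by one $1_D$ with $D$ diagonal. For a vector $\bt=(t_u)$ of nonnegative integers with sum $|\bt|$, let $\bt^\uparrow$ be the matrix with $\bt$ in row $i$ and $-\bt$ in row $i+1$, extended periodically in the affine case. For an integer vector $a$ put
\[
g(a,\bt)=q^{\sum_{u<j}t_ua_j}\prod_u\binom{a_u+t_u}{t_u}_q,\qquad\text{where }\binom{m+t}{t}_q=\prod_{s=1}^t\frac{1-q^{m+s}}{1-q^s}.
\]
If $a$ is row $i$ of $A$, then by \cite[\S3]{BLM} and \cite[\S3]{L99}
\begin{equation}\label{mult}
\sE_i^{(t)}1_A=\sum_{|\bt|=t}g(a,\bt)\,1_{A+\bt^\uparrow}.
\end{equation}
For $\sF_i^{(t)}$ one exchanges the two rows and reverses the order of the columns. The case $t=1$ expresses $\sE_i$ as a sum of operators $X_u$, one for each column, with $X_uX_j=qX_jX_u$ for $u<j$. The general case follows from this by the $q$-multinomial theorem, since $\sE_i^t=\sE_i^{(t)}\prod_{s=1}^t(1-q^s)/(1-q)$.

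\subsection{A dual canonical basis element}
Let $\W$ be the set of all positions in the finite case, and a band $|i-j|\leq H$ in the affine case. Let $K$ be the matrix equal to $\ell-1$ on $\W$ and to zero elsewhere. On the algebra which contains $1_K$, define a linear functional by $\tau(1_M)=Q_{K,M}(q)$. Up to a power of $v$ it extracts the coefficient of $\{K\}$.

\begin{lemma}\label{tau}
We have $\tau(\sE_i^{(t)}y)=\tau(\sF_i^{(t)}y)=0$ for all $y$, provided that $t\geq\ell$ in the finite case, and $t\geq1$ in the affine case.
\end{lemma}
\begin{proof}
We work over $\mathbb Q(v)$. On each $1_A$, the Chevalley generators $E_i,F_i$ act as $\sE_i,\sF_i$ up to powers of $v$, and (\ref{mult}) becomes
\begin{align*}
E_i[A]&=\sum_uv^{\sum_{j>u}(a_{ij}-a_{i+1,j})}\,[a_{iu}+1]\,[A+\mathbf e_u^\uparrow],\\
F_i[A]&=\sum_uv^{\sum_{j<u}(a_{i+1,j}-a_{ij})}\,[a_{i+1,u}+1]\,[A-\mathbf e_u^\uparrow],
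\end{align*}
where the $\mathbf e_u$ are unit vectors. So, as a module for this copy of $\U(\mathfrak{sl}_2)$, the algebra is a direct sum of tensor products of simple modules, one factor for each column, and $\{[A]\}$ is the product basis.

By the tensor product rule \cite[20.2.2]{L93}, the $[A]$ give a crystal basis at $v=\infty$, with strings described as follows. Read the columns of $A$ from left to right. For column $u$ write $a_{i+1,u}$ closing brackets followed by $a_{iu}$ opening brackets. The highest weight of the string through $A$ is the number of unmatched brackets. For $A=K$ this number is $2(\ell-1)$ in the finite case. In the affine case row $i$ of $K$ starts and ends one column before row $i+1$, and the number is $0$. In both cases it is less than $2t$.

The canonical basis makes the algebra a based module in the sense of \cite[27.1.2]{L93}. More precisely, in the affine case it is a union of finite dimensional based modules: take the matrices supported in a wide band, enlarged so that rows $i$ and $i+1$ and their translates occupy the same columns. By \cite[27.1.8]{L93}, the sum $\mathcal M$ of the simple submodules of even highest weight at least $2t$ is spanned by canonical basis elements. These lie on strings of highest weight at least $2t$, so $\{K\}$ is not among them, and $\tau(\mathcal M)=0$. But $\{K\}$ has weight zero, and the weight zero components of $E_i^ty$ and $F_i^ty$ lie in $\mathcal M$.
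\end{proof}

\subsection{An intertwining property}
From now on $R=\mathbb Z[q]/(\Phi_\ell(q))$. A subscript $R$ denotes base change to $R$, and a subscript $1$ denotes the specialization at $q=1$, with scalars extended from $\mathbb Z$ to $R$. For a matrix $D$ with sum zero put
\[
\epsilon(D)=\sum_{i,j}\binom{j-i}{2}d_{ij},\qquad \kappa(D)=q^{\epsilon(D)}\,\overline{\tau(1_{K-D})}\in R ,
\]
where the bar replaces $q$ by $q^{-1}$. Define a linear map from $S_1(n,r)$ to $S_R(n,\ell r)$, or between their affine versions, by
\[
\gamma(1_A)=\sum_{B\in\Theta_{\ell r}}\kappa(B-\ell A)\,1_B .
\]
Only matrices $B\preceq\ell A$ occur, and $\kappa(0)=1$. In particular $\gamma(1_D)=1_{\ell D}$ for $D$ diagonal.

\begin{prop}\label{key}
Let $A\in\Theta_r$ be supported in $\W$, and suppose that $(i,u)\in\W$ whenever $a_{i+1,u}\neq0$. Then for all $s\geq0$
\[
\sE_i^{(\ell s)}\gamma(1_A)=\gamma(\mathsf e_i^{(s)}1_A).
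\]
The same holds for $\sF_i$ and $\mathsf f_i$, with rows $i$ and $i+1$ exchanged in the hypothesis.
\end{prop}
\begin{proof}
Let $U=[u_0,u_1]$ be the interval of columns $u$ with $(i,u)\in\W$. The hypothesis says that $A$ is supported in a certain strip, so every nonnegative $B'\preceq\ell A$ satisfies it too. Hence both sides involve only matrices supported in $\W$, and only vectors supported in $U$ occur when we apply (\ref{mult}). All vectors below are indexed by $U$, and $\mathbf 1=(1,\dots,1)$.

Fix $B\in\Theta_{\ell r}$ supported in $\W$, and let $a$ and $b$ be the $i$-th rows of $A$ and $B$. Put $\mu(\bk)=\prod_u\binom{a_u+k_u}{k_u}$. The coefficients of $1_B$ on the two sides are
\begin{equation}\label{sides}
\sum_{|\bt|=\ell s}g(b-\bt,\bt)\,\kappa(B-\ell A-\bt^\uparrow)\quad\text{and}\quad\sum_{|\bk|=s}\mu(\bk)\,\kappa(B-\ell A-\ell\bk^\uparrow).
\end{equation}
No further conditions on $\bt$ or $\bk$ are needed. Indeed $g(b-\bt,\bt)=0$ if some $t_u>b_u$. And if $A+\bk^\uparrow$ has a negative entry, the argument of $\kappa$ has an entry at least $\ell$, so $\kappa$ vanishes.

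For $m\in\mathbb Z$, the series $G_m(z)=\sum_t\binom{m+t}{t}_qz^t$ satisfies $(1-q^mz)G_m=G_{m-1}$. Over $R$ this gives $G_m=(1-z^\ell)^{-\alpha-1}G_{m-\ell\alpha-\ell}$ for $\alpha\geq0$. Using this in each column, with $\alpha=a_u$, we obtain
\[
g(b-\bt,\bt)=\sum_{\bk}\mu(\bk)\,g(b-\bt-\ell a-\ell\mathbf 1,\ \bt-\ell\bk),
\]
summed over $\bk\geq 0$ with $\ell\bk\leq\bt$. Given $\bk$, put $D=B-\ell A-\ell\bk^\uparrow$ and $M=K-D$, let $m$ be row $i$ of $M$, and let $T=\ell(s-|\bk|)$. The first sum in (\ref{sides}) becomes $\sum_\bk\mu(\bk)\Sigma_\bk$, where
\[
\Sigma_\bk=\sum_{|\bt|=T}g(-\mathbf 1-m-\bt,\ \bt)\,\kappa(D-\bt^\uparrow).
\]
The terms with $T=0$ make up the second sum in (\ref{sides}). It remains to show that $\Sigma_\bk=0$ when $T\geq\ell$.

The identity $\binom{-1-m}{t}_q=(-1)^tq^{-t(t+1)/2}\binom{m+t}{t}_{q^{-1}}$ gives
\[
g(-\mathbf 1-m-\bt,\ \bt)=(-1)^Tq^{-T(T+1)/2}\,q^{-\sum t_u(u_1-u)}\;\overline{g(m,\bt)} .
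\]
On the other hand $\epsilon(D-\bt^\uparrow)=\epsilon(D)-\sum t_u(u-i-1)$. The two exponents add up to a number independent of $\bt$. So $\Sigma_\bk$ is a unit times the specialization of the bar conjugate of
\[
\Sigma'=\sum_{|\bt|=T}g(m,\bt)\,\tau(1_{M+\bt^\uparrow})\in\mathbb Z[q,q^{-1}].
\]
Suppose that $M$ has a negative entry. Then for each $\bt$, either $M+\bt^\uparrow$ has one too, or $m_u<0\leq m_u+t_u$ for some $u$, in which case $g(m,\bt)=0$. So we may assume that $M$ is nonnegative, and it is then supported in $\W$. In the finite case $\Sigma'=\tau(\sE_i^{(T)}1_M)$, which is zero by Lemma \ref{tau}.

In the affine case put $\mathsf X=\sum_{u\in U}X_u$ and $\mathsf Y=X_{u_1+1}$, so that $\mathsf X\mathsf Y=q\mathsf Y\mathsf X$. Then $\tau(\mathsf X^T1_M)$ is $\Sigma'$ times a nonzero polynomial. The matrices whose row $i+1$ is supported in $[u_0,u_1+1]$ span a space which contains $1_M$ and is stable under $\mathsf X$ and $\mathsf Y$. On it $\sE_i=\mathsf X+\mathsf Y$, so Lemma \ref{tau} gives
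\[
\tau\mathsf X^k=-\tau\mathsf Y\mathsf X^{k-1}=-q^{1-k}\,\tau\mathsf X^{k-1}\mathsf Y\qquad(k\geq1).
\]
Thus $\tau(\mathsf X^T1_M)$ is a unit times $\tau(\mathsf Y^T1_M)$. By hypothesis $A$ vanishes at $(i+1,u_1+1)$, so the entry of $M$ there is at most $\ell-1<T$. Hence $\mathsf Y^T1_M=0$, and $\Sigma'=0$.

For $\sF_i$ the proof is the same, with the rows exchanged and the columns reversed. The two exponents are then $-\sum t_u(u-u_0)$ and $\sum t_u(u-i-1)$, whose sum is again independent of $\bt$.
\end{proof}

\subsection{Contraction on $S_q(n,r)$}
The generators $E_i^{(t)}1_\lambda$ and $F_i^{(t)}1_\lambda$ of $\Ud$ map to zero or to elements $[A]$, and $d_{\ell A}=\ell^2d_A$. As the parameter of $\Ud^*$ is $v^{\ell^2}$, the embedding $c_r$ of \cite[\S5.2]{M07} satisfies $c_r(1_A)=1_{\ell A}$ for these $A$. In other words, it sends a monomial $y$ to the monomial $y^{[\ell]}$ obtained by multiplying all the exponents and the diagonal matrix by $\ell$.

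\begin{theorem}\label{schur}
Let $K$ be the $n\times n$ matrix with all entries $\ell-1$. For all $r$, the embedding $c_r\colon S_1(n,r)\to S_R(n,\ell r)$ is given by
\[
c_r(1_A)=\sum_{B}q^{\epsilon(B)}\,Q_{K,\,K+\ell A-B}(q^{-1})\,1_B ,
\]
summed over the $B\in\Theta_{\ell r}$ with $B\preceq\ell A$ and $b_{ij}<\ell(a_{ij}+1)$ for all $i,j$. The coefficient of $1_B$ depends only on $B-\ell A$.
\end{theorem}
\begin{proof}
Since $q^{\epsilon(\ell A)}=1$, the right side is $\gamma(1_A)$. In the finite case the hypothesis of Proposition \ref{key} always holds, so $\gamma(y)=y^{[\ell]}$ for every monomial $y$. The monomials span, by \cite[Proposition 3.9]{BLM}.
\end{proof}

\subsection{Characteristic $p$ and small $n$}
Let $x=(x_{ij})$ be a generic $n\times n$ matrix. Let $\Delta$ be the product of $\det x$ with the $k\times k$ minors in the upper right and lower left corners of $x$, for $1\leq k<n$.

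\begin{cor}\label{charp}
Over a field of characteristic $p$, the coefficient of $1_B$ in the image of $1_A$ under $S(n,r)\to S(n,pr)$ is the coefficient of $\prod x_{ij}^{\,pa_{ij}+p-1-b_{ij}}$ in $\Delta^{p-1}$.
\end{cor}
\begin{proof}
Take $\ell=p$ and $q=1$. In the finite case our proof used only Lemma \ref{tau}, the equality $\tau(1_K)=1$, and the vanishing of $\tau(1_M)$ unless $K\preceq M$. It is enough to check these over the field for the functional $\tau'$ taking $1_M$ to the coefficient of $x^M$ in $\Delta^{p-1}$.

The diagonal term of a minor is its least term for $\preceq$, and the diagonals of our minors cover each position once. This gives the last two properties. Next, $\tau'(\mathsf e_i^{(t)}1_M)$ is the coefficient of $z^tx^M$ in $\Delta^{p-1}$ after $z$ times row $i+1$ of $x$ is added to row $i$. That operation changes only the upper right minor of size $i$, and changes it linearly in $z$. So the coefficient vanishes for $t\geq p$. The case of $\mathsf f_i$ is symmetric.
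\end{proof}

\begin{cor}
Let $n=2$ and $D=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. Then $c_r(1_A)=\sum_{k=0}^{\ell-1}1_{\ell A+kD}$.
\end{cor}
\begin{proof}
By Theorem \ref{schur}, the coefficient of $1_{\ell A+kD}$ is independent of $A$ and $r$, and vanishes unless $0\leq k<\ell$. Take $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so that $1_A=\mathsf e_1\mathsf f_11_{\mathrm{Id}}-1_{\mathrm{Id}}$. By (\ref{mult}) we have $\sE_1^{(\ell)}\sF_1^{(\ell)}1_{\ell\,\mathrm{Id}}=\sum_{k=0}^\ell1_{\ell A+kD}$, and the term $k=\ell$ is $1_{\ell\,\mathrm{Id}}$.
\end{proof}

\begin{remark}
So the formula of \cite{FM} holds unchanged at a root of unity. In the basis $\{[A]\}$ the coefficients are zero or powers of $v$, as conjectured in \cite[\S5.3]{M07}; compare \cite{F}. This is special to $n=2$. For $n=3$, setting $x_{13}=x_{31}=0$ in $\Delta/\prod x_{ij}$ gives $1-y_1-y_2$, where $y_i=x_{i,i+1}x_{i+1,i}/(x_{ii}x_{i+1,i+1})$. The coefficient of $y_1y_2$ in its $(p-1)$-st power is $2$ modulo $p$. Hence for $\ell=p\geq5$ some nonzero coefficient of $c_r$ is not of the form $\pm v^k$.
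\end{remark}

\section{Affine $q$-Schur algebras}

\subsection{Matrices with a zero column}
We now work in the affine case, and write $\gamma_H$ for the map attached to the band $|i-j|\leq H$. Let $\U_1(n,r)\subset\widehat S_1(n,r)$ be the span of the monomials, which is the image of the quantum group.

A monomial $y$ with $k$ divided power factors is supported in $|i-j|\leq k$. By Proposition \ref{key}, $\gamma_H(y)=y^{[\ell]}$ for all $H\geq k$. So for $x\in\U_1(n,r)$ the element $\gamma_H(x)$ is independent of $H$ when $H$ is large. This defines a homomorphism
\[
c_r\colon\U_1(n,r)\to\widehat S_R(n,\ell r),\qquad y\mapsto y^{[\ell]},
\]
which is the map induced by $c$, as in \cite[\S6]{M07}. The induction in the next proof is modelled on the treatment of aperiodic matrices in \cite{L99}.

\begin{prop}\label{zero}
Suppose that $A\in\Theta_r$ has a zero column. Then $1_A$ is a $\mathbb Z[q]$-linear combination of monomials in $\widehat S_q(n,r)$. Moreover $c_r(1_A)=\gamma_H(1_A)$ for every band $|i-j|\leq H$ containing the support of $A$.
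\end{prop}
\begin{proof}
Fix $H$ and use induction on $\|A\|=\sum(i-j)^2a_{ij}$. The diagonal case is clear. Suppose that $A$ has a nonzero entry above the diagonal; the other case is symmetric, with $\sF_i$ in place of $\sE_i$.

Let $k>0$ be maximal such that the periodic sequence $(a_{i,i+k})_i$ is nonzero. This sequence meets the zero column, so there is an $i$ with $s=a_{i,i+k}\neq0$ and $a_{i+1,i+1+k}=0$. Put $A'=A-s\,\mathbf e_{i+k}^\uparrow$. Row $i+1$ of $A'$ is supported in the columns $u\leq i+k$, and row $i$ in the columns $u<i+k$. In particular $A'$ satisfies the hypothesis of Proposition \ref{key}. Since
\[
\|A'+\bt^\uparrow\|=\|A'\|+\sum_ut_u(2u-2i-1),
\]
formula (\ref{mult}) gives $\sE_i^{(s)}1_{A'}=1_A+\sum_Cg_C1_C$ with $g_C\in\mathbb Z[q]$, where $\|A'\|$ and all the $\|C\|$ are less than $\|A\|$. The matrices $A'$ and $C$ are supported in the band and have the same column sums as $A$, so the inductive hypothesis applies to them. This proves the first assertion. The second follows from
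\[
c_r(\mathsf e_i^{(s)}1_{A'})=\sE_i^{(\ell s)}\gamma_H(1_{A'})=\gamma_H(\mathsf e_i^{(s)}1_{A'}).\qedhere
\]
\end{proof}

\subsection{Extension to the convolution algebra}
Let $n\geq1$. For a matrix $A$ of period $n$, let $\tilde A$ be the matrix of period $n+1$ obtained by inserting a zero row after every $n$-th row and a zero column after every $n$-th column. This corresponds to repeating one lattice in each period of a flag. Hence $1_A\mapsto1_{\tilde A}$ is a (non-unital) algebra embedding of $\widehat S_q(n,r)$ in $\widehat S_q(n+1,r)$. Enlarging the period in this way is a standard device; see for example \cite{FS}.

\begin{theorem}\label{affine}
For all $n,r,\ell\geq1$ there are algebra homomorphisms
\[
c_r\colon\widehat S_1(n,r)\to\widehat S_R(n,\ell r),\qquad F_r\colon\widehat S_R(n,\ell r)\to\widehat S_1(n,r),
\]
with $F_r\circ c_r$ the identity, given by $F_r(1_B)=1_{B/\ell}$ and
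\[
c_r(1_A)=\sum_{B}q^{\epsilon(\tilde B)}\,Q_{K,\,K+\ell\tilde A-\tilde B}(q^{-1})\,1_B .
\]
Here $K$ is the matrix of period $n+1$ which equals $\ell-1$ on any chosen band containing the support of $\tilde A$, and vanishes elsewhere. The sum is over the $B\in\Theta_{\ell r}$ with $B\preceq\ell A$ and $b_{ij}<\ell(a_{ij}+1)$ for all $i,j$. For $n\geq2$ these homomorphisms extend the maps induced by $c$ and $Fr$ on the images of the quantum groups.
\end{theorem}
\begin{proof}
By Proposition \ref{zero}, each $1_{\tilde A}$ lies in $\U_1(n+1,r)$, and the homomorphism $c_r$ for period $n+1$ sends it to $\gamma_H(1_{\tilde A})$. Every matrix occurring there has the row and column sums of $\ell\tilde A$, and so has the form $\tilde B$. Also $\tilde B\preceq\ell\tilde A$ if and only if $B\preceq\ell A$. Restriction therefore gives a homomorphism on $\widehat S_1(n,r)$ with the stated formula.

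Define a linear map $F_r$ by $1_B\mapsto1_{B/\ell}$, first for period $n+1$. In $R$ the coefficient $g(\ell a-\bt,\bt)$ vanishes unless $\bt=\ell\bk$ for some $\bk$, and then it equals $\prod_u\binom{a_u}{k_u}$. By (\ref{mult}) it follows that $F_r(\sE_i^{(t)}y)=\mathsf e_i^{(t/\ell)}F_r(y)$ for all $y$. The analogous identities hold for $\sF_i^{(t)}$ and for $1_D$ with $D$ diagonal. Hence $F_r(xy)=F_r(x)F_r(y)$ whenever $x$ is a combination of monomials, and in particular for $x=1_{\tilde B}$. So $F_r$ is a homomorphism on $\widehat S_R(n,\ell r)$. The same identities give $F_r(y^{[\ell]})=y$ for monomials $y$, so $F_r\circ c_r$ is the identity.

Finally let $n\geq2$, and let $A$ be diagonal apart from one entry next to the diagonal in each period. Then $\ell A$ is minimal for $\preceq$ among nonnegative matrices, so $c_r(1_A)=1_{\ell A}$. These $1_A$ generate the image of the quantum group, and both maps take the required values on such generators.
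\end{proof}

\begin{remark}
That $F_r$ is a homomorphism on the whole affine algebra was observed by McGerty \cite[\S3]{M10a}, by a geometric argument; the new map is $c_r$. Proposition \ref{zero} shows that the tildes can be omitted from the formula when $A$ has a zero column, and so for all $A$ when $n>r$. We do not know whether they can always be omitted.
\end{remark}

\end{document}
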